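\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 :}}

\begin{document}
\title{\bf An elementary proof of the Tits-Weiss conjecture for pure first
Tits constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
{\it Let $A$ be an Albert division algebra over a field of any characteristic,
and assume that $A$ is a pure first Tits construction. Thakur proved that
scalar multiplications and $U$-operators generate the structure group of $A$.
We give a short proof which uses neither algebraic groups, nor
$R$-equivalence, nor Wang's theorem. Its key step obtains a fixed vector from
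the fact that a polynomial of degree $8$ has an irreducible factor of degree
prime to $3$. The proof shows that $17$ $U$-operators always suffice.}
\end{abstract}

\section{\bf Introduction}
The purpose of this paper is to give an elementary proof of the Tits-Weiss
conjecture for pure first constructions. Let $A$ be an Albert division algebra
over a field $k$, with norm $N$. Its {\bf structure group} $Str(A)$ consists
of the linear bijections of $A$ that preserve $N$ up to a nonzero scalar
factor. It contains the group $C$ of multiplications by elements of $k^*$ and
the {\bf inner structure group} $Instr(A)$, generated by the operators $U_u$,
$u\neq0$. Tits and Weiss conjectured that $Str(A)=C.Instr(A)$
(\cite{TW}, 37.41, 37.42 and page 418). This is equivalent to the Kneser-Tits
conjecture for the group of index $E^{78}_{8,2}$ attached to $A$ (see the
appendix of \cite{ACP}). We prove the main theorem of Thakur's paper
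\cite{Th1} in the following form.

\begin{theorem*}
Let $A$ be a pure first construction Albert division algebra over a field $k$
of any characteristic. Then $Str(A)=C.Instr(A)$. More precisely, every element
of $Str(A)$ is a scalar multiple of a product of at most $17$ $U$-operators.
\end{theorem*}

\head{Earlier proofs}
The proof in \cite{Th1} rests on a fixed point theorem, obtained from the
algebraic group ${\bf Aut}(A)$ of type $F_4$, its subgroup ${\bf Spin}(8)$,
the Jordan decomposition and the conjugacy of maximal tori. Automorphisms are
then factored, in several cases, into ones that stabilize $9$-dimensional
subalgebras, and these into ones that fix such subalgebras. This uses an
embedding theorem of Petersson and Racine \cite{PR} and the description of the
stabilizers in \cite{KMRT}. Wang's theorem on $SK_1$ \cite{Wa} finishes the
argument. The conjecture was later proved for all first constructions
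\cite{Th2}, and in general by Thakur \cite{Th3} and by Alsaody, Chernousov and
Pianzola \cite{ACP}. Those proofs show that the structure group is
$R$-trivial, and then pass through Gille's theorem \cite{G} and the isotropic
group of type $E_8$.

\head{The present proof}
We fix one cyclic cubic subfield $L\subset A$, with Galois group
$\langle\sigma\rangle$, and correct a given similarity three times: it first
fixes $1$, then also induces $\sigma$ on $L$, and finally fixes a
$9$-dimensional subalgebra pointwise. All three corrections come from the same
formula, and there are no cases. The third needs a fixed vector, which we find
by linear algebra. If an automorphism $\psi$ induces $\sigma$, then $\psi^3$
acts on an $8$-dimensional $L$-space with characteristic polynomial in $k[t]$.
So it acquires an eigenvector over an extension of degree prime to $3$, where
the norm is still anisotropic.

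The idea of twisting by $\sigma$, so that a fixed vector yields an invariant
subalgebra, is Thakur's (\cite{Th1}, Section 5). So are, in substance, the
$U$-operator computations in Section 4. Lemma \ref{springer} is a known
statement, which we prove by the descent that Springer \cite{Sp} used for
quadratic forms. Lemma \ref{haile}, which replaces Wang's theorem, is an
application of an argument of Haile \cite{Ha}. Our contributions are the proof
of Theorem \ref{fixed} and the reduction to three corrections. No result of
\cite{Th1}, \cite{Th2}, \cite{Th3} or \cite{ACP} is used.

\head{Structure of the paper}
Section 2 lists the standard facts that we quote. Section 3 produces the fixed
vector and Section 4 proves the theorem. In Section 5 we recover two further
results of \cite{Th1}.

\section{\bf Albert algebras}
We regard Albert algebras as cubic norm structures, so that no characteristic
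is excluded (see \cite{M1}, \cite{GPR}). Thus $A$ has a unit $1$, a cubic norm
$N$, a nondegenerate bilinear trace $T$ and a quadratic adjoint
$u\mapsto u^{\#}$. With $u\times v=(u+v)^{\#}-u^{\#}-v^{\#}$, the identities
\begin{equation}\label{ids}
u^{\#\#}=N(u)u,\qquad U_uv=T(u,v)u-u^{\#}\times v,\qquad
N(U_uv)=N(u)^2N(v)
\end{equation}
hold in all scalar extensions. The algebra $A$ is a division algebra exactly
when $N$ is anisotropic, and then $U_u^{-1}=U_{u^{-1}}$ for $u\neq0$. The
automorphisms of $A$ are the elements of $Str(A)$ that fix $1$. They preserve
$N$, $T$ and $\#$ (\cite{M1}, page 507).

\head{The first construction}
Let $D$ be a central division algebra of degree $3$ over $k$, with reduced
norm $N$, reduced trace $T$ and adjoint $a^{\#}=N(a)a^{-1}$. For $\mu\in k^*$,
the Albert algebra $J(D,\mu)$ is the space $D\oplus D\oplus D$ with
$1=(1,0,0)$ and
\begin{align*}
N(x,y,z)&=N(x)+\mu N(y)+\mu^{-1}N(z)-T(xyz),\\
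(x,y,z)^{\#}&=(x^{\#}-yz,\ \mu^{-1}z^{\#}-xy,\ \mu y^{\#}-zx),\\
T\big((x,y,z),(x',y',z')\big)&=T(xx')+T(yz')+T(zy').
\end{align*}
We identify $x\in D$ with $(x,0,0)$. The first summand is then the Jordan
subalgebra $D_+$, in which $U_xy=xyx$ and powers are those of $D$.

We use three classical theorems on $D$.
\begin{itemize}
\item (Wedderburn \cite{We}) $D$ contains a cyclic cubic extension of $k$.
\item (Skolem-Noether) Elements of $D$ with the same minimal polynomial over
$k$ are conjugate, and every $k$-automorphism of $D$ is a conjugation.
\item (Hua \cite{Hu}) Every automorphism of $D_+$ is an automorphism or an
anti-automorphism of $D$.
\end{itemize}

\head{Pure first constructions}
Tits' second construction starts from the Jordan algebra $\mathcal H(B,\tau)$
of symmetric elements in a central simple algebra $B$ of degree $3$ over a
separable quadratic field extension of $k$, with a unitary involution $\tau$.
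A first construction is {\bf pure} if it is not also a second construction.
We quote the following standard facts about an Albert division algebra $A$.
For (i) and (ii) see \cite{GPR}, Chapters VI and VII, especially Section 46.
Part (iii) is \cite{M2}, Theorems 8 and 9.
\begin{enumerate}
\item[(i)] A subalgebra generated by two elements has dimension at most $9$.
\item[(ii)] A subalgebra lying strictly between a separable cubic subfield and
$A$ has the form $D_+$ or $\mathcal H(B,\tau)$, with $D$ and $(B,\tau)$ as
above.
\item[(iii)] An inclusion $D_+\subset A$ extends to an isomorphism
$J(D,\mu)\simeq A$ for some $\mu\in k^*$. If $\mathcal H(B,\tau)\subset A$,
then $A$ is a second construction.
\end{enumerate}
A cubic subfield is generated by one element, so these facts give at once the
only consequence of purity that we need.

\begin{proposition}\label{pure}
Let $A$ be a pure first construction Albert division algebra, $L\subset A$ a
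separable cubic subfield and $u\in A$. Then we can write $A=J(D,\mu)$ with
$L\subset D$ and $u\in D$. If $u\notin L$, we can take for $D_+$ the
subalgebra generated by $L$ and $u$.\qed
\end{proposition}

\section{\bf Fixed points of automorphisms}
In this section $A=J(D,\mu)$ is a division algebra, not necessarily pure.

\begin{lemma}\label{springer}
Let $f\in k[t]$ be irreducible of degree $n$ prime to $3$. Then $N$ remains
anisotropic over $E=k[t]/(f)$.
\end{lemma}
\begin{proof}
Take a counterexample with $n$ minimal, and a nonzero $u\in A\otimes E$ with
$N(u)=0$. As $u^{\#\#}=0$, one of $u$, $u^{\#}$ is a nonzero element with
adjoint zero. Lift it to $x\in A\otimes k[t]$ of degree $d<n$. After dividing
by their greatest common divisor, we may assume that the coordinates of $x$ in
a basis of $A$ are coprime.

We have $x^{\#}=fy$ with $y\in A\otimes k[t]$, so $N(x)x=f^2y^{\#}$.
Coprimality gives $N(x)=f^2q$ with $q\in k[t]$. Since $N$ is anisotropic over
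$k$, the degree of $N(x)$ is $3d$. Thus $\deg q=3d-2n$ is less than $n$ and
prime to $3$, and the same holds for the degree of some irreducible factor $r$
of $q$. Modulo $r$, the vector $x$ is nonzero and has norm zero. This
contradicts the minimality of $n$.
\end{proof}

\head{The complement of a cyclic subfield}
Let $L\subset D$ be a cyclic cubic subfield, $Gal(L/k)=\langle\sigma\rangle$,
and let $V$ be the orthogonal complement of $L$ in $A$, so that $A=L\oplus V$.
We recall Springer's action of $L$ on $V$ (see \cite{PR}), given by
$l\cdot v=-l\times v$. Write $D=L\oplus Lj\oplus Lj^2$ with $jl=\sigma(l)j$.
The elements of $V$ are the $(x_1+x_2,y,z)$ with $x_i\in Lj^i$. Since
$l\times x_i=lx_i+x_il-T(l)x_i$, we find
$$l\cdot(x_1+x_2,\,y,\,z)=(\sigma^2(l)x_1+\sigma(l)x_2,\ ly,\ zl).$$
So $V$ is an $L$-vector space, of dimension $24/3=8$. By (\ref{ids}) we have
$l\cdot v=N(l)U_{l^{-1}}v$ for $l\ne0$, and therefore
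\begin{equation}\label{norm}
N(l\cdot v)=N(l)N(v).
\end{equation}

\begin{theorem}\label{fixed}
An automorphism $\psi$ of $A$ with $\psi|_L=\sigma$ fixes a nonzero element of
$V$.
\end{theorem}
\begin{proof}
The map $\psi$ preserves $V$, and $\psi(l\cdot v)=\sigma(l)\cdot\psi(v)$.
Hence $\theta=\psi^3$ is $L$-linear on $V$. If $M$ is its matrix in an
$L$-basis $(v_i)$, then $\sigma(M)$ is its matrix in the basis $(\psi v_i)$.
Its characteristic polynomial therefore lies in $k[t]$. This polynomial has
degree $8$, so it has an irreducible factor $f$ of degree prime to $3$.

The assertion, that $\psi-1$ is singular on $V$, may be checked over
$k[t]/(f)$. There $L$ is still a field and, by Lemma \ref{springer}, $A$ is
still a division algebra. So we may assume that $\theta v=\lambda v$ with
$\lambda\in k$ and $0\neq v\in V$. Taking norms gives $\lambda^3=1$.

We claim that $\theta$ fixes a nonzero $u\in V$. Otherwise its fixed space in
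$A$ is $L$. The eigenspace $W=\{w\in V\mid\theta w=\lambda w\}$ is a
$\psi$-stable $L$-subspace, and for $w\in W$,
$$\theta(U_vw)=U_{\lambda v}(\lambda w)=\lambda^3U_vw=U_vw.$$
Thus $U_v$ maps $W$ injectively into $L$, which forces $W=L\cdot v$. Hence
$\psi v=l\cdot v$ for some $l\in L$, and $N(l)=1$ by (\ref{norm}). But then
$\theta v=\big(\sigma^2(l)\sigma(l)l\big)\cdot v=v$, a contradiction.

Now, for every $l\in L$, the automorphism $\psi$ fixes
$$\sum_{i=0}^2\psi^i(l\cdot u)=\sum_{i=0}^2\sigma^i(l)\cdot\psi^iu.$$
As $1,\sigma,\sigma^2$ are linearly independent over $L$, this sum is nonzero
for some $l$.
\end{proof}

\section{\bf Tits-Weiss conjecture}
Put $H=C.Instr(A)$. This group is defined without reference to a presentation
$A=J(D,\mu)$, so we are free to change presentations. We begin with a lemma on
$D$ alone.

\begin{lemma}\label{haile}
Every $p\in D$ with $N(p)=1$ is a commutator of two elements of $D^*$.
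\end{lemma}
\begin{proof}
Let $F\subset D$ be a cubic subfield containing $p$. Counting linear
conditions, we find $x\in D^*$ with $T(xF)=0$, and then $f\in F^*$ with
$T(fx^{-1})=T(fx^{-1}p^{-1})=0$. Put $a=xf^{-1}$. Then $a$, $pa$ and their
inverses all have trace zero. The reduced characteristic polynomial of any
$c\in D^*$ is
$$t^3-T(c)t^2+N(c)T(c^{-1})t-N(c),$$
so for both $a$ and $pa$ it is $t^3-N(a)$. They therefore have the same
minimal polynomial. Hence $pa=bab^{-1}$ for some $b\in D^*$, that is,
$p=bab^{-1}a^{-1}$.
\end{proof}

\head{Computations with $U$-operators}
Let $A=J(D,\mu)$ be a division algebra. Put $e=(0,1,0)$, so that $N(e)=\mu$
and $e^{\#}=(0,0,\mu)$. For $a\in D^*$, formula (\ref{ids}) gives
$$U_a(x,y,z)=(axa,\ a^{\#}y,\ za^{\#}),\qquad U_e(x,y,z)=(\mu y,\ z,\ \mu x).$$
Hence $Q_a=U_e^{-1}U_aU_e\in H$ is the map
\begin{equation}\label{Q}
Q_a(x,y,z)=(xa^{\#},\ aya,\ a^{\#}z).
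\end{equation}

\begin{proposition}\label{inner}
Let $A=J(D,\mu)$ be a division algebra.
\begin{enumerate}
\item[(a)] For $a,b\in D^*$, the map $x\mapsto axb$ of $D$ extends to an
element of $H$.
\item[(b)] Every $g\in Str(A)$ that fixes $D$ pointwise lies in $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Take $N(c)^{-1}Q_cU_a$, where $c=b^{-1}a$.

(b) Since $g$ fixes $1$, it is an automorphism. It preserves
$D^{\perp}=0\oplus D\oplus D$, which contains $e$ and $e^{\#}$. So
$g(e)=(0,p,q)$, and the first coordinate $-pq$ of $g(e)^{\#}=g(e^{\#})$ is
zero. If $p=0$, then $\mu^{-1}N(q)=N(e)=\mu$, so $N(0,1,-q)=0$, which is
impossible. Hence $q=0$, and comparing norms gives $N(p)=1$.

By Lemma \ref{haile}, $p=bab^{-1}a^{-1}$ with $a,b\in D^*$. Put
$h=Q_{ab}^{-1}Q_aQ_b$. By (\ref{Q}) and the rule $(ab)^{\#}=b^{\#}a^{\#}$, the
map $h$ fixes $D$ pointwise, and
$$h(e)=\big(0,\ (ab)^{-1}abba(ab)^{-1},\ 0\big)=(0,p,0)=g(e).$$
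Thus $h^{-1}g$ is an automorphism fixing $D$ and $e$. It also fixes
$x\times e=(0,-x,0)$ and $x\times e^{\#}=(0,0,-\mu x)$ for all $x\in D$. Hence
$g=h\in H$.
\end{proof}

\begin{theorem}[Tits-Weiss conjecture]\label{main}
Let $A$ be a pure first construction Albert division algebra over a field $k$.
Every $g\in Str(A)$ is a scalar multiple of a product of at most $17$
$U$-operators. In particular, $Str(A)=C.Instr(A)$.
\end{theorem}
\begin{proof}
Write $A$ as a first construction. By Wedderburn's theorem, its first summand
contains a cyclic cubic subfield $L=k(\xi)$. Let $\sigma$ generate $Gal(L/k)$.
Each of the following steps uses its own presentation $A=J(D,\mu)$, supplied
by Proposition \ref{pure}, and an element $h_i\in H$, supplied by
Proposition \ref{inner}(a).

{\it Step 1.} Choose $D$ containing $a=g(1)$, and let $h_1$ extend
$x\mapsto xa^{-1}$. Then $\phi=h_1g$ fixes $1$, so it is an automorphism.

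{\it Step 2.} Choose $D$ containing $L$ and $\phi(\xi)$. The elements
$\phi(\xi)$ and $\sigma(\xi)$ have the same minimal polynomial, so a
conjugation of $D$ takes the first to the second. Let $h_2$ extend it. Then
$\psi=h_2\phi$ is an automorphism with $\psi(\xi)=\sigma(\xi)$, that is,
$\psi|_L=\sigma$.

{\it Step 3.} By Theorem \ref{fixed}, $\psi$ fixes some $m\notin L$. Choose
$D$ so that $D_+$ is generated by $L$ and $m$. Then $\psi$ stabilizes $D_+$,
and $\psi^3$ fixes it pointwise. By Hua's theorem, $\psi|_D=(\psi|_D)^4$ is an
automorphism of $D$, hence a conjugation. Let $h_3$ extend the inverse
conjugation. Then $h_3\psi=h_3h_2h_1g$ fixes $D$ pointwise, so it lies in $H$
by Proposition \ref{inner}(b). Therefore $g\in H$.

Up to scalars, each $h_i$ is a product of four $U$-operators, and $h_3\psi$
has the form $U_e^{-1}U_{ab}^{-1}U_aU_bU_e$. This makes $17$ in all.
\end{proof}

\section{\bf Concluding remarks}
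Purity entered only through Proposition \ref{pure}. For other Albert division
algebras the subalgebras in the three steps may have the form
$\mathcal H(B,\tau)$, and the argument above does not cover them. For those
algebras see \cite{Th2}, \cite{Th3} and \cite{ACP}.

Two further results of \cite{Th1} follow quickly.

\begin{corollary}
Let $A$ be as in Theorem \ref{main}. Then $Aut(A)\subset Instr(A)$, and every
$k$-point of ${\bf Aut}(A)$ is $R$-equivalent to $1$.
\end{corollary}
\begin{proof}
Write an automorphism $\phi$ as $\alpha U_{u_1}\cdots U_{u_r}$ with
$\alpha\in k^*$. Taking norms gives $\alpha^3\prod N(u_i)^2=1$. So
$\alpha=\beta^2$ for some $\beta\in k^*$, and multiplication by $\alpha$ is
the operator $U_{\beta1}$. This proves the first assertion.

For the second, run Steps 2 and 3 on $\phi$, but extend conjugation by $c$ to
the automorphism $\mathcal I_c(x,y,z)=(cxc^{-1},cyc^{-1},czc^{-1})$. This
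writes $\phi$ as a product of two maps $\mathcal I_c$ and one map
$Q_{ab}^{-1}Q_aQ_b$, taken in suitable presentations of $A$. Replacing each
parameter $s\in\{a,b,c\}$ by $1+t(s-1)$ gives a rational curve in
${\bf Aut}(A)$ that passes through $1$ at $t=0$ and through $\phi$ at $t=1$.
\end{proof}

\begin{thebibliography}{KMRT}
\bibitem[ACP]{ACP} S. Alsaody, V. Chernousov and A. Pianzola, {\it On the
Tits-Weiss conjecture and the Kneser-Tits conjecture for $E^{78}_{7,1}$ and
$E^{78}_{8,2}$}, with an appendix by R. M. Weiss, Forum Math. Sigma {\bf 9}
(2021); arXiv:1911.12908.

\bibitem[G]{G} P. Gille, {\it Le probl\`eme de Kneser-Tits}, S\'eminaire
Bourbaki, Ast\'erisque {\bf 326} (2009), 39--81.

\bibitem[GPR]{GPR} S. Garibaldi, H. P. Petersson and M. L. Racine, {\it Albert
algebras over commutative rings}, Cambridge University Press, 2024.

\bibitem[Ha]{Ha} D. Haile, {\it A useful proposition for division algebras of
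small degree}, Proc. Amer. Math. Soc. {\bf 106} (1989), 317--319.

\bibitem[Hu]{Hu} L.-K. Hua, {\it On the automorphisms of a sfield}, Proc. Nat.
Acad. Sci. U.S.A. {\bf 35} (1949), 386--389.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol,
{\it The book of involutions}, Amer. Math. Soc. Colloq. Publ. {\bf 44}, 1998.

\bibitem[M1]{M1} K. McCrimmon, {\it The Freudenthal-Springer-Tits
constructions of exceptional Jordan algebras}, Trans. Amer. Math. Soc.
{\bf 139} (1969), 495--510.

\bibitem[M2]{M2} K. McCrimmon, {\it The Freudenthal-Springer-Tits
constructions revisited}, Trans. Amer. Math. Soc. {\bf 148} (1970), 293--314.

\bibitem[PR]{PR} H. P. Petersson and M. L. Racine, {\it Springer forms and the
first Tits construction of exceptional Jordan division algebras}, Manuscripta
Math. {\bf 45} (1984), 249--272.

\bibitem[Sp]{Sp} T. A. Springer, {\it Sur les formes quadratiques d'indice
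z\'ero}, C. R. Acad. Sci. Paris {\bf 234} (1952), 1517--1519.

\bibitem[Th1]{Th1} M. Thakur, {\it Automorphisms of Albert algebras and a
conjecture of Tits and Weiss}, Trans. Amer. Math. Soc. {\bf 365} (2013),
3041--3068; arXiv:1008.2919.

\bibitem[Th2]{Th2} M. Thakur, {\it Automorphisms of Albert algebras and a
conjecture of Tits and Weiss II}, Trans. Amer. Math. Soc. {\bf 372} (2019),
4701--4728.

\bibitem[Th3]{Th3} M. Thakur, {\it Albert algebras and the Tits-Weiss
conjecture}, Trans. Amer. Math. Soc. {\bf 375} (2022); arXiv:1911.04976.

\bibitem[TW]{TW} J. Tits and R. M. Weiss, {\it Moufang polygons},
Springer-Verlag, 2002.

\bibitem[Wa]{Wa} S. Wang, {\it On the commutator group of a simple algebra},
Amer. J. Math. {\bf 72} (1950), 323--334.

\bibitem[We]{We} J. H. M. Wedderburn, {\it On division algebras}, Trans. Amer.
Math. Soc. {\bf 22} (1921), 129--135.
\end{thebibliography}
\end{document}
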